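\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Qh}{Q^1_{\mathrm{hom}}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wtto}{\stackrel{2}{\rightharpoonup}}
\newcommand{\stto}{\stackrel{2}{\rightarrow}}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step} #1.}

\begin{document}
\title{\sc High contrast homogenisation at finite strain\\ with a determinant constraint}
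\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a stiff elastic matrix with periodic soft inclusions, loaded so that the strain is
small in the matrix and of order one in the inclusions. Cherdantsev, Cherednichenko and Neukamm
found the limit energy along strongly two-scale convergent sequences, for soft materials of
quadratic growth. We determine the $\Gamma$-limit for weak two-scale convergence, in which
sequences of bounded energy are compact. We also admit energy densities that blow up as the
determinant tends to zero. These may be polyconvex, or they may have no convexity property at all
if the stiff density grows sufficiently faster than the soft one. The second case rests on a cut-off
theorem for Sobolev homeomorphisms, valid in every dimension, which we prove by Sullivan's
hyperbolic version of the torus trick. The limit contains the convex envelope of the energy of a
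whole inclusion. An example shows that this convexification cannot be omitted, which corrects the
single-scale model proposed earlier.
\end{abstract}

\tableofcontents

\section{Introduction}

Let a body $\Omega\subset\R^d$ be made of a connected matrix $\Omega^1_\e$ and of
$\e$-periodic inclusions $\Omega^0_\e$, whose relative stiffness is $\e^{2\gamma}$, $\gamma>0$.
The elastic energy of the deformation $\id+\e^\gamma\varphi$, divided by $\e^{2\gamma}$, is
\begin{equation}\label{eq:F}
\F_\e(\varphi):=\int_{\Omega^0_\e}W^0(I+\e^\gamma\nabla\varphi)\,dx
+\e^{-2\gamma}\int_{\Omega^1_\e}W^1(I+\e^\gamma\nabla\varphi)\,dx,
\qquad\varphi\in H^1_0(\Omega).
\end{equation}
A bound on $\F_\e$ forces small strains in the matrix but not in the inclusions. This is the
\emph{finite strain regime} of Cherdantsev, Cherednichenko and Neukamm \cite{CCN}. Their limit
depends on the displacement $g^1(x)$ of the matrix and on the relative displacement $g^0(x,y)$ of
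the reference inclusion $Y^0$. It reads
\begin{equation}\label{eq:CCN}
\int_\Omega\int_{Y^0}\mathcal QW^0(I+\nabla_yg^0)\,dy\,dx+\int_\Omega\Qh(\nabla g^1)\,dx,
\end{equation}
with $\mathcal QW^0$ the quasiconvex envelope and $\Qh$ a quadratic form.

Their result \cite[Theorem 3]{CCN} has two restrictions. Its lower bound assumes strong two-scale
convergence in the inclusions, which does not follow from an energy bound. It also assumes
$W^0(F)\le C(1+|F|^2)$, which excludes the basic requirement
\begin{equation}\label{eq:det}
W(F)=+\infty\ \text{ if }\det F\le0,\qquad W(F)\to+\infty\ \text{ as }\det F\downarrow0
\end{equation}
in the very phase where the strain is large. In this paper we remove the first restriction, and we
remove the second for two large classes of composites.

\paragraph{Summary and discussion of the results.}
Regard the energy of one inclusion,
\begin{equation}\label{eq:J}
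J(v):=\int_{Y^0}W^0(I+\nabla v)\,dy\quad\text{if }v\in H^1_0(Y^0),\qquad
J(v):=+\infty\quad\text{otherwise},
\end{equation}
as a function on the Hilbert space $L^2(Y^0)$. Let $\overline J$ be its lower semicontinuous
envelope and $J^{**}$ its lower semicontinuous convex envelope. Theorem~\ref{T:main} states that
the $\Gamma$-limit of $\F_\e$ for weak two-scale convergence is
\[
\int_\Omega J^{**}\bigl(g^0(x,\cdot)\bigr)\,dx+\int_\Omega\Qh(\nabla g^1)\,dx .
\]
For strong two-scale convergence $J^{**}$ is replaced by $\overline J$, which gives back
\eqref{eq:CCN} under the hypotheses of \cite{CCN}. The theorem holds in each of three situations:
\begin{enumerate}[(A)]
\item $W^0$ has standard $p$-growth;
\item the energy of the soft material is weakly lower semicontinuous, as for compressible Ogden
materials;
\item $W^0$ grows at most polynomially in $F$ and $F^{-1}$, and $W^1$ grows at least like a
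sufficiently high power of both.
\end{enumerate}
In (B) and (C) both materials may satisfy \eqref{eq:det}. In (C) neither of them needs any
convexity, so the inclusions may for instance have several energy wells.

The convex envelope appears because neighbouring inclusions can choose their states independently.
It differs from $\overline J$ even for an isotropic material of quadratic growth
(Proposition~\ref{P:example}). For $\gamma=1$, a single-scale $\Gamma$-limit with a non-convex
potential $\overline V$ is asserted in \cite[Section~1 and Remark~3]{CCN}. We show that
$\overline V$ has to be replaced there by its convex envelope (Proposition~\ref{P:single}).

\paragraph{Methods and previous results.}
Non-convex high-contrast energies have been homogenised by Braides, Chiad\`o Piat and Piatnitski
\cite{BCP}, by Cherdantsev and Cherednichenko \cite{CC}, by Davoli, Kru\v z\'ik and Pagliari
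\cite{DKP} under differential constraints, and by Davoli, Gavioli and Pagliari \cite{DGP} in
elastoplasticity. These works concern other scalings or models, and all assume standard growth.
In \cite{DKP,DGP} compactness is gained by using a convergence that does not record $g^0$. For
lattice energies of standard growth, a weak two-scale $\Gamma$-limit is given in
\cite[Section~8.1]{BCP2}.

Homogenisation under \eqref{eq:det} is described as open in \cite{DGP,RS}. It is understood when
all strains are small, see \cite{MN,NS} and the small strain regime of \cite{CCN}. At finite strain,
Ruf and Sch\"affner \cite{RS} prove an upper bound for incompressible materials, and Conti and
Dolzmann \cite{CD} prove relaxation when the quasiconvex envelope is polyconvex. The obstacle to
a general lower bound is that the usual cut-off, which adjusts the boundary values of a sequence,
destroys the sign of the determinant. Substitutes are known in the plane for bi-Lipschitz and
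quasiconformal maps \cite{BK,BKa}, and in $W^{1,p}$ with $p<d$ \cite{KRW}.

Our substitute, Theorem~\ref{T:cut}, is borrowed from geometric topology. Its construction is that
of Edwards and Kirby \cite{EK}, in the form that Sullivan \cite{Su} devised for bi-Lipschitz and
quasiconformal maps; see also Tukia and V\"ais\"al\"a \cite{TV}. What we add is that the
construction preserves integral bounds on the gradient and its inverse, with a loss of exponent,
and that a high-contrast composite can afford this loss. Indeed, we cut off in the matrix, where
$W^1$ is controlled, and then move the transition layer into the inclusion, where only $W^0$ has to
be paid. From \cite{CCN} we take the splitting of the displacement, the a priori estimate, and the
treatment of the matrix, which goes back to \cite{FJM}.

The gap between the exponents in (C) is very large, and we have not tried to reduce it. We do not
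treat incompressible inclusions, nor the case where $W^0=W^1$ satisfies \eqref{eq:det} but not (B).

\paragraph{Organisation of the paper.}
Section~\ref{S:setup} contains the hypotheses and Section~\ref{S:main} the statements. In
Section~\ref{S:proofs} we prove the cut-off theorem, then the $\Gamma$-convergence theorem, and
finally its consequences.

\subsection{Notation}
\begin{itemize}
\item The dimension is $d\ge2$. Functions are $\R^d$-valued unless the context says otherwise, and
functions with zero boundary values are extended by zero.
\item $Y:=(0,1)^d$, and $H^1_\#$ consists of the $Y$-periodic functions in $H^1_{\rm loc}(\R^d)$.
\item $|x|_\infty$ is the maximum norm of a vector and $\|F\|$ the operator norm of a matrix.
\item $K(F):=\max\{\|F\|,\|F^{-1}\|\}$ if $\det F>0$, and $K(F):=+\infty$ otherwise. For matrices
of positive determinant, $K(FG)\le K(F)K(G)$ and $K(F)^{-d}\le\det F\le K(F)^d$.
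\item $\kappa:=256^{d+1}$. The letters $c,C$ denote positive constants that may change from line
to line, and $a\simeq b$ means $cb\le a\le Cb$.
\end{itemize}

\section{Geometric and constitutive setup}\label{S:setup}

\noindent{\bf The geometry.}
Let $\Omega$ be a bounded Lipschitz domain. Let $Y^0\Subset Y$ be a non-empty open Lipschitz set
such that $Y^1:=Y\setminus\overline{Y^0}$ is connected. With
$Z_\e:=\{\xi\in\Z^d:\e(\xi+Y)\subset\Omega\}$, put
\[
\widehat\Omega_\e:=\bigcup_{\xi\in Z_\e}\e(\xi+Y),\qquad
\Omega^0_\e:=\bigcup_{\xi\in Z_\e}\e(\xi+Y^0),\qquad
\Omega^1_\e:=\Omega\setminus\overline{\Omega^0_\e}.
\]

\noindent{\bf The materials.}
The densities $W^0,W^1:\R^{d\times d}\to[0,+\infty]$ are Borel functions with the following
properties.
\begin{itemize}
\item[(H1)] $W^i(F)\ge c\dist^2(F,\SO(d))$ for $i=0,1$.
\item[(H2)] $W^1$ is frame-indifferent, and $|W^1(I+G)-Q^1(G)|\le|G|^2r^1(|G|)$ for a quadratic
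form $Q^1$ and a non-decreasing $r^1:[0,\infty)\to[0,\infty]$ with $r^1(0+)=0$.
\item[(H3)] $W^0(I)<\infty$, and for every $\eta>0$ there is $\delta>0$ such that
\[
W^0(AFB)\le(1+\eta)W^0(F)+\eta\qquad\text{for all $F$, whenever }|A-I|,|B-I|<\delta .
\]
\end{itemize}
Condition (H3) is a form of Ball's control of the stress by the energy \cite{Ball02}. We do not
require $W^0(I)=0$. Hence, after adding a constant, any $W^0\ge c|F|^2-C$ satisfies (H1).

We assume in addition that \emph{one} of the following holds.
\begin{itemize}
\item[(A)] $W^0$ is continuous and $c|F|^p-C\le W^0(F)\le C(1+|F|^p)$ for some $p\ge2$.
\item[(B)] $u\mapsto\int_{Y^0}W^0(I+\nabla u)\,dy$ is sequentially weakly lower semicontinuous on
$H^1(Y^0)$.
\item[(C)] $W^0\le CK^p$ and $W^1\ge cK^q-C$ for some $p\ge d$ and $q>\kappa p$.
\end{itemize}

\noindent{\bf Examples.}
The hypotheses of \cite[Theorem 3]{CCN} are (H1), (H2), (A) with $p=2$, and the bound
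$|W^0(F+G)-W^0(F)|\le C(1+|F|+|G|)|G|$. They imply (H3), since they give
$|W^0(AFB)-W^0(F)|\le C\delta(1+|F|^2)\le C\delta(1+W^0(F))$.

In the next two examples the densities are $+\infty$ for $\det F\le0$. Condition (B) holds if $W^0$
is a convex lower semicontinuous function of the minors and $W^0\ge c|F|^p-C$ with $p>d$, see
\cite{Ball77}. For $d\le3$ one may therefore take
\[
W^0(F)=W^1(F)=|F|^4-4d\log\det F-d^2 .
\]
Condition (C) holds for
\[
W^0(F)=1+\dist^2(F,\mathcal K)+(\log\det F)^2,\qquad
W^1(F)=\exp\bigl(|\log\sqrt{F^TF}|^2\bigr)-1,
\]
where $\mathcal K$ is any non-empty compact set of matrices. Here $W^1$ is an exponentiated Hencky
energy, and $W^1\ge\exp((\log K)^2)-1$ dominates every power of $K$.

If both densities satisfy \eqref{eq:det} and are bounded below by $c|F|^p-C$ with $p>d$, then
every deformation of finite energy is injective almost everywhere \cite{Ball81}. The model then
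excludes interpenetration.

\section{Main results}\label{S:main}

\subsection{Compactness and two-scale convergence}

Given $\varphi_\e\in H^1_0(\Omega)$, let $g^1_\e\in H^1_0(\Omega)$ be the function that equals
$\varphi_\e$ in $\Omega^1_\e$ and is harmonic in $\Omega^0_\e$. Define
$g^0_\e\in H^1_0(\Omega^0_\e)$ by
\[
\varphi_\e=g^1_\e+\e^{1-\gamma}g^0_\e .
\]
The next estimate is \cite[Lemma 1]{CCN}, applied to $\e^\gamma\varphi_\e$ and combined with (H1).

\begin{lemma}\label{L:apriori}
For $0<\e\le1$ and $\varphi_\e\in H^1_0(\Omega)$,
\[
\|g^0_\e\|^2_{L^2(\Omega)}+\|\e\nabla g^0_\e\|^2_{L^2(\Omega)}+\|g^1_\e\|^2_{H^1(\Omega)}
\le C\F_\e(\varphi_\e).
\]
\end{lemma}

Put $\HH:=L^2(Y^0)$ and $\mathbb X:=L^2(\Omega;H^1_0(Y^0))\times H^1_0(\Omega)$. The unfolding
of $g^0_\e$ is
\[
T_\e g^0_\e(x):=g^0_\e\bigl(\e\lfloor x/\e\rfloor+\e\,\cdot\,\bigr)\in H^1_0(Y^0)\quad
\text{for }x\in\widehat\Omega_\e,\qquad T_\e g^0_\e(x):=0\quad\text{otherwise}.
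\]
The $L^2(\Omega\times Y^0)$-norms of $T_\e g^0_\e$ and $\nabla_yT_\e g^0_\e$ equal the
$L^2(\Omega)$-norms of $g^0_\e$ and $\e\nabla g^0_\e$.

\begin{definition}
We write $\varphi_\e\wtto(g^0,g^1)$ if $(T_\e g^0_\e,g^1_\e)\wto(g^0,g^1)$ weakly in $\mathbb X$.
We write $g^0_\e\stto g^0$ if $T_\e g^0_\e\to g^0$ strongly in $L^2(\Omega;\HH)$.
\end{definition}

These are the usual notions of two-scale convergence \cite{Allaire,CDG}, and they agree with those
in \cite{CCN}.

\subsection{Convergence in the finite strain regime}

Let $J:\HH\to[0,\infty]$ be given by \eqref{eq:J}. Recall that $\overline J$ is the largest lower
semicontinuous function below $J$, and that $J^{**}$ is the supremum of the continuous affine
functions below $J$. Set
\[
\Qh(F):=\min_{\psi\in H^1_\#}\int_{Y^1}Q^1(F+\nabla\psi)\,dy,
\]
and define on $\mathbb X$
\[
\F^{\rm w}(g^0,g^1):=\int_\Omega J^{**}(g^0)+\Qh(\nabla g^1)\,dx,\qquad
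\F^{\rm s}(g^0,g^1):=\int_\Omega\overline J(g^0)+\Qh(\nabla g^1)\,dx .
\]

\begin{theorem}\label{T:main}
Let $\gamma>0$. Assume (H1)--(H3) and one of (A), (B), (C).
\begin{enumerate}[(a)]
\item (Compactness). Every sequence with $\limsup_{\e\downarrow0}\F_\e(\varphi_\e)<\infty$ has a
subsequence such that $\varphi_\e\wtto(g^0,g^1)$ for some $(g^0,g^1)\in\mathbb X$.
\item (Lower bound). If $\varphi_\e\wtto(g^0,g^1)$, then
\[
\liminf_{\e\downarrow0}\F_\e(\varphi_\e)\ge\F^{\rm w}(g^0,g^1).
\]
If also $g^0_\e\stto g^0$, the same holds with $\F^{\rm s}$ in place of $\F^{\rm w}$.
\item (Recovery sequences). For every $(g^0,g^1)\in\mathbb X$ there is a sequence
$\varphi_\e\wtto(g^0,g^1)$ with
\[
\lim_{\e\downarrow0}\F_\e(\varphi_\e)=\F^{\rm w}(g^0,g^1).
\]
There is also a sequence $\varphi_\e\wtto(g^0,g^1)$ with $g^0_\e\stto g^0$ and
$\F_\e(\varphi_\e)\to\F^{\rm s}(g^0,g^1)$.
\end{enumerate}
\end{theorem}

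In case (A) the classical relaxation theorem \cite[Chapter 9]{Dac} gives
\begin{equation}\label{eq:relax}
\overline J(v)=\int_{Y^0}\mathcal QW^0(I+\nabla v)\,dy\quad\text{for }v\in W^{1,p}_0(Y^0),
\qquad\overline J(v)=+\infty\quad\text{otherwise}.
\end{equation}
Thus $\F^{\rm s}$ is then the functional \eqref{eq:CCN}.

\begin{remark}\label{R:convex}
If $Y^0$ is convex, (H3) can be replaced by the condition that $W^0$ is finite and upper
semicontinuous at $I$; see the end of the proof of Lemma~\ref{L:shrink}. Case (B) then also covers
polyconvex inclusions with exponential growth or with a locking constraint.
\end{remark}

Next we add body forces $\ell_\e\in L^2(\Omega)$, scaled as in \cite{CCN}. We assume that
$\e^{-\gamma}\ell_\e\wto\ell^1$ in $L^2(\Omega)$ and that
$\e^{1-2\gamma}1_{\Omega^0_\e}\ell_\e\stto\ell^0$, and we put
\[
I_\e(\varphi):=\F_\e(\varphi)-\e^{-\gamma}\int_\Omega\ell_\e\cdot\varphi\,dx,\qquad
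\mathcal L(g^0,g^1):=\int_\Omega\Bigl(\int_{Y^0}\ell^0\cdot g^0\,dy+\ell^1\cdot g^1\Bigr)dx .
\]

\begin{proposition}\label{P:min}
Under the hypotheses of Theorem~\ref{T:main},
\[
\lim_{\e\downarrow0}\,\inf I_\e=\min_{\mathbb X}(\F^{\rm w}-\mathcal L)
=\inf_{\mathbb X}(\F^{\rm s}-\mathcal L).
\]
Every sequence with $I_\e(\varphi_\e)-\inf I_\e\to0$ has a weakly two-scale convergent
subsequence. The limits obtained in this way are exactly the minimisers of $\F^{\rm w}-\mathcal L$.
\end{proposition}

\subsection{The single-scale model}

For $G\in\R^d$ define
\[
\overline V(G):=\inf\Bigl\{\overline J(v):\int_{Y^0}v\,dy=G\Bigr\},\qquad
V(G):=\inf\Bigl\{J^{**}(v):\int_{Y^0}v\,dy=G\Bigr\}.
\]
By \eqref{eq:relax}, $\overline V$ is the potential of \cite{CCN} under the hypotheses made there.

\begin{proposition}\label{P:single}
Under the hypotheses of Theorem~\ref{T:main} one has $V=\overline V^{**}$. If $\gamma=1$, then
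$\F_\e$ $\Gamma$-converges, for sequential weak convergence in $L^2(\Omega)$, to
\begin{equation}\label{eq:single}
\varphi\mapsto\inf_{g^1\in H^1_0(\Omega)}\int_\Omega\Qh(\nabla g^1)+V(\varphi-g^1)\,dx .
\end{equation}
\end{proposition}

\begin{proposition}\label{P:example}
Let $d=2$, let $W^1$ satisfy (H1) and (H2), and let
\[
W^0(F)=\dist^2(F,\SO(2))+\lambda\,\varrho(\det F-1),\qquad\varrho(s):=\sqrt{1+s^2}-1 .
\]
If $\lambda$ is large enough, depending on $Y^0$, then $\overline V$ is not convex and
$\F^{\rm w}\ne\F^{\rm s}$. Moreover, replacing $V$ by $\overline V$ changes the functional
\eqref{eq:single}.
\end{proposition}

This density satisfies all the hypotheses of \cite{CCN}. So the assumption of strong convergence
cannot be deleted from the lower bound in \cite[Theorem 3]{CCN}, and the functional with potential
$\overline V$ is in general not the single-scale $\Gamma$-limit.

\subsection{A cut-off theorem for Sobolev homeomorphisms}

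The following class describes the deformations of the matrix in a single cell.

\begin{definition}\label{D:near}
Let $U\subset\R^d$ be open and $r>d$. A sequence of maps $h=(h_n)$ belongs to $\N_r(U)$ if, for
every open $U'\Subset U$:
\begin{enumerate}[(i)]
\item for large $n$, the map $h_n$ is defined, continuous and injective on $U'$, and
$h_n\in W^{1,r}(U')$;
\item $h_n\to\id$ uniformly on $U'$, and $\nabla h_n\to I$ in measure on $U'$;
\item $\limsup_n\int_{U'}K(\nabla h_n)^r\,dx<\infty$.
\end{enumerate}
We say that $f=h$ on an open set $O$ if, for every $U'\Subset O$, one has $f_n=h_n$ on $U'$ for
large $n$. We say that $f$ is supported in a closed set if $f=\id$ on its complement.
\end{definition}

\begin{theorem}\label{T:cut}
Let $U\subset\R^d$ be open, $\Sigma\subset U$ compact, and $r>d$. For every
$h\in\N_{\kappa r}(U)$ there is $f\in\N_r(\R^d)$, supported in a compact subset of $U$, such that
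$f=h$ on a neighbourhood of $\Sigma$.
\end{theorem}

\section{Proofs}\label{S:proofs}

\subsection{Proof of Theorem~\ref{T:cut}: the cut-off}

We use the following facts on a continuous map $h\in W^{1,r}(U)$ with $r>d$ and
$\det\nabla h>0$ a.e., see \cite{FG,HK}. The area formula holds for $h$. For $U'\Subset U$ and
a.e.\ $z\notin h(\partial U')$, the degree $\deg(h,U',z)$ is the number of preimages of $z$ in
$U'$. If $h$ is injective, then $h^{-1}\in W^{1,1}_{\rm loc}(h(U))$ and
$\nabla h^{-1}=(\nabla h)^{-1}\circ h^{-1}$.

Sequences are composed termwise. For a fixed homeomorphism $\Phi$ we write
${}^\Phi h:=(\Phi\circ h_n\circ\Phi^{-1})_n$.

\begin{lemma}\label{L:calc}
Let $r>d$.
\begin{enumerate}[(a)]
\item Membership of $\N_r$ is a local property. Elements of $\N_r(U_i)$ that agree on the overlaps
of the open sets $U_i$ define an element of $\N_r(\bigcup_iU_i)$.
\item If $f,h\in\N_{4r}(U)$, then $fh$ and $f^{-1}h$ belong to $\N_r(U)$.
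\item If $h\in\N_r(U)$ and $\Phi:U\to\Phi(U)\subset\R^d$ is a locally bi-Lipschitz homeomorphism,
then ${}^\Phi h\in\N_r(\Phi(U))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the locality of injectivity needs comment. If $h_n(x)=h_n(x')$, then
$|x-x'|\le2\sup|h_n-\id|$, which is eventually smaller than the Lebesgue number of a given finite
cover. To patch, choose a countable locally finite cover by open sets each compactly contained in
some $U_i$, and at each point use the sequence belonging to the first set that contains it.

(b) Let $U'\Subset U''\Subset U$. For large $n$ we have $h_n(U')\subset U''$ and, by a degree
argument, $U'\subset f_n(U'')$. So compositions and inverses are defined on $U'$. For measurable
$E$, the area formula and H\"older's inequality give
\begin{equation}\label{eq:N}
|h_n(E\cap U')|\le C|E|^{1-d/r},\qquad|U'\cap h_n^{-1}(E)|\le C|E|^{1/2}
\end{equation}
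for any $h\in\N_r(U)$ and large $n$. Moreover,
\[
\int_{U'}K(\nabla f_n^{-1})^{3r}\le\int_{U''}K(\nabla f_n)^{3r+d}.
\]
Together with the first bound in \eqref{eq:N}, this shows that $f^{-1}\in\N_{3r}(U)$.

It remains to prove $fh\in\N_r(U)$ for $f,h\in\N_{3r}(U)$. For measurable $a\ge0$, the
Cauchy--Schwarz inequality with weight $\det\nabla h_n$ gives
\begin{equation}\label{eq:CS}
\int_{U'}(a\circ h_n)^rK(\nabla h_n)^r\le
\Bigl(\int_{U''}a^{2r}\Bigr)^{1/2}\Bigl(\int_{U'}K(\nabla h_n)^{2r+d}\Bigr)^{1/2}.
\end{equation}
Take $a=|\nabla f_n-\nabla f_{n,j}|$, where $f_{n,j}$ are mollifications of $f_n$, and let
$j\to\infty$. This shows that $f_n\circ h_n\in W^{1,r}(U')$ and that the chain rule holds. Taking
$a=K(\nabla f_n)$ gives (iii). The second bound in \eqref{eq:N} gives
$(\nabla f_n)\circ h_n\to I$ in measure, hence (ii).

(c) The chain rule holds as in (b). It gives (i) and (iii), since $\det\nabla\Phi$ has locally
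constant sign. By Lusin's theorem and \eqref{eq:N}, $(\nabla\Phi)\circ h_n\to\nabla\Phi$ locally in
measure, which gives (ii).
\end{proof}

These operations are local. In particular, if $\Phi=\Phi'$ on an open set $O$, then
${}^\Phi h={}^{\Phi'}h$ on $\Phi(O)$. By (a) and (c), the class $\N_r$ is defined through charts on
every smooth $d$-manifold. Its elements can be pulled back by a local diffeomorphism $\alpha$: the
pull-back is given locally by $\alpha^{-1}\circ h_n\circ\alpha$.

The next lemma fills a hole by infinite repetition. It is a version of the canonical Schoenflies
theorem used in \cite{EK,Su,TV}. Put $S(a,b):=\{x\in\R^d:a<|x|_\infty<b\}$.

\begin{lemma}\label{L:fill}
If $r>d$ and $h\in\N_{16r}(S(1,\infty))$, there is $\hat h\in\N_r(\R^d)$ with $\hat h=h$ on
$S(16,\infty)$.
\end{lemma}

\begin{proof}
\step{1} A sequence that commutes with a dilation on a shell.

Let $Dx:=x/4$. Let $\mu$ be an increasing piecewise affine bijection of $[0,\infty)$ with
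$\mu(t)=t$ outside $[3/2,15]$ and $\mu(t)=t/4$ on $[8,12]$. Put
$\phi(x):=\mu(|x|_\infty)x/|x|_\infty$. By Lemma~\ref{L:calc}, $w:=h^{-1}\,({}^\phi h)$ is of class
$\N_{4r}$. It is supported in $\overline{S(3/2,15)}$, and we extend it to $\R^d$ by the identity.
Define
\[
b:=({}^\phi h)\,({}^Dw)=h\,w\,({}^Dw)\in\N_r(S(1,\infty)).
\]
Then $b=h$ on $S(16,\infty)$. On $S(8,12)$ we have ${}^Dw=\id$, hence $b=hw$. On
$S(2,3)=\phi(S(8,12))$ we have ${}^\phi h={}^Dh$, hence $b={}^D(hw)$. Therefore
\begin{equation}\label{eq:comm}
b={}^Db\qquad\text{on }S(2,3).
\end{equation}

\step{2} Repetition.

Put $\hat h_n(0):=0$, $\hat h_n:=b_n$ on $\{|x|_\infty\ge5/2\}$, and
\[
\hat h_n:=D^jb_nD^{-j}\quad\text{on }D^j\{5/2\le|x|_\infty<10\},\qquad j\ge1 .
\]
By \eqref{eq:comm}, for large $n$ we have $b_n=Db_nD^{-1}$ on $S(9/4,11/4)$. For such $n$ the
formula $\hat h_n=D^jb_nD^{-j}$ holds on the whole of $D^jS(9/4,11)$, for every $j\ge0$.

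Consequently $|\hat h_n(x)-x|\le\delta_n|x|$ on $Q:=(-10,10)^d$, with $\delta_n\to0$. So for large
$n$ the map $\hat h_n$ is continuous on $Q$ and vanishes only at $0$. Two non-zero points of $Q$
with the same image lie in a common shell $D^jS(9/4,11)$, and hence coincide. Finally,
\[
\int_QK(\nabla\hat h_n)^r=\sum_{j\ge0}4^{-jd}\int_{S(5/2,10)}K(\nabla b_n)^r\le C,
\]
and in the same way $\nabla\hat h_n\to I$ in measure on $Q$. A point is removable for $W^{1,r}$,
so $\hat h\in\N_r(\R^d)$.
\end{proof}

Let $\B$ be the open unit ball of $\R^m$ with its hyperbolic metric. We need the following result
of Sullivan \cite{Su}, see also \cite{TV}.

\begin{theorem}[Sullivan]\label{T:Su}
For every $m\ge1$ there is a group $\mathsf G$ of M\"obius transformations of $\B$, acting freely
and properly discontinuously, such that $M=\B/\mathsf G$ is compact and the complement of a point
in $M$ admits a smooth immersion into $\R^m$.
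\end{theorem}

Only $m\le d$ will be used. For $m\le3$ the statement is classical: any closed orientable
hyperbolic manifold will do (a circle if $m=1$), since it is parallelisable once a point is removed,
and then immerses in $\R^m$ by Hirsch's theorem \cite{Hirsch}.

\begin{lemma}\label{L:handle}
Let $r>d=k+m$, write $x=(s,z)\in\R^k\times\R^m$, and let $U=(-20,20)^k\times(-1,1)^m$. Suppose that
$h\in\N_{16r}(U)$ and $h=\id$ on $U\cap\{|s|_\infty>1\}$. Then there is $f\in\N_r(\R^d)$, supported
in a compact subset of $U$, with $f=h$ on a neighbourhood of $(-20,20)^k\times\{0\}$.
\end{lemma}

\begin{proof}
Extend $h$ by the identity to $\R^k\times(-1,1)^m$. If $m=0$, take $f=h$. Let $m\ge1$, and let
$\pi:\B\to M$ be the covering from Theorem~\ref{T:Su}. After composing with diffeomorphisms, we have
a point $o\ne\pi(0)$ and an immersion $\alpha:M\setminus\{o\}\to(-1,1)^m$ with $\alpha(\pi(0))=0$.

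\step{1} Transfer to $\R^k\times M$.

Pull $h$ back by $\id\times\alpha$ and patch with the identity on $\{|s|_\infty>1\}\times M$. This
gives a sequence $h'$ of class $\N_{16r}$ on the complement of $[-1,1]^k\times\{o\}$ in
$\R^k\times M$. Choose a smooth embedding $\chi:\R^m\to M\setminus\{\pi(0)\}$ with $\chi(0)=o$, and
apply Lemma~\ref{L:fill} in the chart $\id\times\chi$. We obtain $\hat h\in\N_r(\R^k\times M)$ that
equals $h'$ outside the compact set $(\id\times\chi)([-16,16]^d)$. In particular $\hat h=h'$ near
$\R^k\times\{\pi(0)\}$, and $\hat h=\id$ for $|s|_\infty>16$. Since $M$ is compact, we may assume
that for large $n$ the map $\hat h_n$ is defined and injective on all of $\R^k\times M$, that it is
the identity for $|s|_\infty\ge17$, and that $\hat h_n\to\id$ uniformly.

\step{2} Lifting to $\R^k\times\B$.

For large $n$ let $\tilde h_n(s,z)$ be the preimage of $\hat h_n(s,\pi(z))$ under $\id\times\pi$
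that is nearest to $(s,z)$ in the product of the Euclidean and hyperbolic metrics. This is well
defined because $M$ has positive injectivity radius. For the same reason $\tilde h_n$ is injective:
two points with the same image are close and have the same projection. The map $\tilde h_n$
commutes with $\id\times\tau$ for all $\tau\in\mathsf G$, and it is the identity for
$|s|_\infty\ge17$. Being the pull-back of $\hat h$, the sequence $\tilde h$ lies in
$\N_r(\R^k\times\B)$.

\step{3} Return to $\R^d$.

The map $\alpha\circ\pi$ is bi-Lipschitz on a small closed ball centred at $0$. Composing it with a
radial compression of $\overline\B$ onto that ball, we get a bi-Lipschitz embedding
$\beta:\overline\B\to(-1,1)^m$, for the Euclidean metric, with $\beta=\alpha\circ\pi$ near $0$.
Define
\[
\Psi(s,z):=\bigl(\omega(z)s,\beta(z)\bigr),\qquad\omega(z):=\min\{1,2(1-|z|)\}.
\]
This is a locally bi-Lipschitz homeomorphism of $\R^k\times\B$ onto $O:=\R^k\times\beta(\B)$. Put
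\[
f_n:=\Psi\circ\tilde h_n\circ\Psi^{-1}\ \text{ on }O,\qquad f_n:=\id\ \text{ on }\R^d\setminus O .
\]
Each $f_n$ is injective. It is the identity outside $L:=\Psi([-18,18]^k\times\B)$, and
$\overline L$ is a compact subset of $U$. Near $\R^k\times\{0\}$ we have
$\Psi=\id\times(\alpha\circ\pi)$, so $f=h$ there. By Lemma~\ref{L:calc}, $f\in\N_r(O)$. It remains
to control $f_n$ up to $\partial O$.

\step{4} Estimates up to $\partial O$.

Choose a Borel fundamental domain $P$ of $\mathsf G$ and a ball $P'$ centred at $0$ with
$P\Subset P'\Subset\B$. Put $Z:=[-18,18]^k\times P$ and $Z':=(-19,19)^k\times P'$. For
$\tau\in\mathsf G$ let $\rho_\tau:=1-|\tau(0)|$ and $\Psi_\tau(s,z):=\Psi(s,\tau z)$. M\"obius
transformations of $\B$ satisfy
\[
\frac{|\tau z-\tau z'|^2}{(1-|\tau z|^2)(1-|\tau z'|^2)}=\frac{|z-z'|^2}{(1-|z|^2)(1-|z'|^2)} .
\]
Using this first with $z'=0$ and then in general, we find
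\[
\omega(\tau z)\simeq1-|\tau z|\simeq\rho_\tau,\qquad|\tau z-\tau z'|\simeq\rho_\tau|z-z'|
\qquad(z,z'\in P'),
\]
uniformly in $\tau$. Since $\omega$ is Lipschitz and $\beta$ is bi-Lipschitz, it follows that
\[
|\Psi_\tau(x)-\Psi_\tau(x')|\simeq\rho_\tau|x-x'|\qquad(x,x'\in Z'),
\]
again uniformly in $\tau$. The sets $\Psi_\tau(Z)$ partition $L$, so
$\sum_\tau\rho_\tau^d\le C|L|$.

For large $n$ we have $\tilde h_n(Z)\subset Z'$. By the commutation property in Step~2,
$f_n=\Psi_\tau\circ\tilde h_n\circ\Psi_\tau^{-1}$ for every $\tau$. Hence
\[
\sup_{\Psi_\tau(Z)}|f_n-\id|\le C\rho_\tau\sup_Z|\tilde h_n-\id|,\qquad
\int_{\Psi_\tau(Z)}K(\nabla f_n)^r\le C\rho_\tau^d\int_ZK(\nabla\tilde h_n)^r .
\]
The first bound shows that $f_n\to\id$ uniformly, and that $f_n-\id$ tends to zero at $\partial O$.
The second, summed over $\tau$, shows that $\int_LK(\nabla f_n)^r\le C$. Therefore
$f_n-\id\in W^{1,r}_0(O)$, so $f_n$ is continuous on $\R^d$ and belongs to
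$W^{1,r}_{\rm loc}(\R^d)$. Finally, $\nabla f_n\to I$ locally in measure in $O$ and $|L|<\infty$,
so $\nabla f_n\to I$ in measure on $\R^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cut}]
Choose a finite union $X$ of closed cubes of a fine grid with $\Sigma\subset X\subset U$. Let $X_k$
be the union of their closed $k$-dimensional faces, and $X_{-1}:=\emptyset$. Put
$r_k:=256^{d-k}r$. We construct $f^k\in\N_{r_k}(\R^d)$, supported in a compact subset of $U$, with
$f^k=h$ near $X_k$. Then $f:=f^d$ proves the theorem. We start with $f^{-1}:=\id$, the superscript
being an index here.

Given $f^{k-1}$, put $h':=(f^{k-1})^{-1}h\in\N_{64r_k}(U)$. Then $h'=\id$ on an open neighbourhood
$O$ of $X_{k-1}$. In suitable coordinates a $k$-face is $\sigma=[-l,l]^k\times\{0\}$, and its
relative boundary lies in $O$. Choose $l''<l'<l$ close to $l$, and then $\delta$ small, so that the
boxes $U_\sigma:=(-l',l')^k\times(-\delta,\delta)^{d-k}$ are pairwise disjoint, lie in $U$, and
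satisfy
\[
U_\sigma\cap X_k=(-l',l')^k\times\{0\},\qquad
(U_\sigma\cup\sigma)\cap\{|s|_\infty>l''\}\subset O .
\]
After a piecewise affine change of each coordinate, Lemma~\ref{L:handle} applies to $h'$ on
$U_\sigma$. It gives $w^\sigma\in\N_{4r_k}(\R^d)$, supported in a compact subset of $U_\sigma$, with
$w^\sigma=h'$ near $U_\sigma\cap X_k$.

Let $w\in\N_{4r_k}(\R^d)$ equal $w^\sigma$ on each $U_\sigma$ and the identity elsewhere. A point of
$X_k$ outside all the boxes lies in $O$, and near it $w=\id=h'$. Thus $w=h'$ near $X_k$, and
$f^k:=f^{k-1}w$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}: finite strain regime}

We begin with a device that moves a thin layer around the inclusion into the inclusion.

\begin{lemma}\label{L:shrink}
For small $t>0$ there are open sets $O_t\supset\overline{Y^0}$, numbers $\eta_t>0$, and continuous
maps $S_t:L^2(\R^d)\to L^2(\R^d)$ with the following properties. As $t\downarrow0$,
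\[
|O_t\setminus Y^0|\to0,\qquad\eta_t\to0,\qquad S_tw\to w\ \text{ for every }w\in L^2(\R^d).
\]
If $w\in H^1(\R^d)$ has compact support in $O_t$, then $S_tw$ has compact support in $Y^0$, and
\begin{equation}\label{eq:shrink}
J(S_tw)\le(1+\eta_t)\int_{O_t}W^0(I+\nabla w)\,dy+\eta_t .
\end{equation}
\end{lemma}

\begin{proof}
Cover $\partial Y^0$ by finitely many charts in which $Y^0$ is a Lipschitz subgraph. Combine their
downward unit vectors, by a partition of unity, into a field $\nu\in C^\infty_c(\R^d)$. For small
$t$ the map $\Theta_t:=\id+t\nu$ is a diffeomorphism of $\R^d$. Moving successively along the
downward vectors, one sees that $\Theta_t(\overline{Y^0})\subset Y^0$. Put
\[
O_t:=\Theta_t^{-1}(Y^0),\qquad S_tw:=\Theta_t\circ(\id+w)\circ\Theta_t^{-1}-\id .
\]
Then $|O_t|\le(1+Ct)|Y^0|$, and
\[
|S_tw-S_tw'|\le C|w-w'|\circ\Theta_t^{-1},\qquad
|S_tw-w\circ\Theta_t^{-1}|\le Ct\,|w|\circ\Theta_t^{-1}.
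\]
This gives the assertions on continuity, convergence and supports. At the point $\Theta_t(y)$,
\[
I+\nabla S_tw=\nabla\Theta_t\bigl(y+w(y)\bigr)\,\bigl(I+\nabla w(y)\bigr)\,\nabla\Theta_t(y)^{-1}.
\]
So \eqref{eq:shrink} follows from (H3) and a change of variables.

If $Y^0$ is convex, one can take $\nu(y)=y_0-y$ with $y_0\in Y^0$. The two outer factors then
cancel, and (H3) is not needed. Below, (H3) is used only through this lemma and through the
finiteness and upper semicontinuity of $W^0$ at $I$. This justifies Remark~\ref{R:convex}.
\end{proof}

For $u\in H^1(Y)$ put
\[
E^0(u):=\int_{Y^0}W^0(I+\nabla u)\,dy,\qquad
E^1(u):=\int_{Y^1}W^1(I+\nabla u)+|\nabla u|^2\,dy .
\]
The next lemma says that an inclusion gains nothing from an almost rigid matrix, compared with a
rigid one. It is the only place where (A), (B) or (C) is needed.

\begin{lemma}\label{L:stab}
If $u_n\wto u$ in $H^1(Y)$, $u=0$ on $Y^1$, and $E^1(u_n)\to0$, then
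$\liminf_nE^0(u_n)\ge\overline J(u)$.
\end{lemma}

\begin{proof}
We may assume that $E^0(u_n)$ has a finite limit $e$. In case (B), $e\ge J(u)\ge\overline J(u)$. In
case (A), $u_n\wto u$ in $W^{1,p}(Y^0)$, and the claim follows from \eqref{eq:relax} and the weak
lower semicontinuity of $\int_{Y^0}\mathcal QW^0$. We turn to case (C).

\step{1} The maps $h_n:=\id+u_n$ form an element of $\N_q(Y^1)$.

By (C), $\int_{Y^1}K(\nabla h_n)^q$ is bounded. Since $u_n\to0$ in $H^1(Y^1)$ and $q>d$, the
continuous representatives converge to $\id$ uniformly on $Y^1$. Only injectivity remains.

A non-constant continuous $W^{1,d}$-map on a domain is open if its Jacobian is positive a.e.\ and
its distortion $\|\nabla h\|^d/\det\nabla h$ lies in $L^s$ for some $s>d-1$, see \cite{VM}. The
distortion of $h_n$ is at most $K(\nabla h_n)^{2d}$, and $q/(2d)>d-1$. So $h_n$ is open on $Y^1$.
Let $U'\Subset U''\Subset Y^1$. For large $n$, uniform convergence gives $\deg(h_n,U'',z)=1$ for all
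$z\in h_n(U')$. Hence almost every such $z$ has exactly one preimage in $U''$. If two distinct
points of $U'$ had the same image, openness would give a non-empty open subset of $h_n(U')$ whose
points have two preimages. So $h_n$ is injective on $U'$.

\step{2} Cutting off in the matrix.

Fix $t$. Let $Y^0_\delta:=\{\dist(\cdot,Y^0)<\delta\}$, and choose $\delta$ with
$Y^0_{2\delta}\Subset O_t\cap Y$. Apply Theorem~\ref{T:cut} with
\[
U=Y^0_{2\delta}\setminus\overline{Y^0},\qquad\Sigma=\{\dist(\cdot,Y^0)=\delta\},\qquad
r=q/\kappa>p .
\]
With the resulting sequence $f$, define
\[
w_n:=u_n\ \text{ on }Y^0_\delta,\qquad w_n:=f_n-\id\ \text{ on }Y^0_{2\delta}\setminus Y^0_\delta,
\qquad w_n:=0\ \text{ elsewhere}.
\]
For large $n$ these formulas agree near the two interfaces. So $w_n\in H^1(\R^d)$ has compact
support in $O_t$, and $w_n\to u$ in $L^2(\R^d)$. On $O_t\setminus Y^0$ the functions
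$K(I+\nabla w_n)$ tend to $1$ in measure and are bounded in $L^r$. Since $W^0\le CK^p$ and $p<r$,
Vitali's theorem yields
\[
\limsup_n\int_{O_t\setminus Y^0}W^0(I+\nabla w_n)\,dy\le C|O_t\setminus Y^0|,
\]
where $C$ is the constant in (C) and does not depend on $t$.

\step{3} Conclusion.

Since $S_tw_n\to S_tu$ in $\HH$, inequality \eqref{eq:shrink} gives
\[
\overline J(S_tu)\le\liminf_nJ(S_tw_n)\le(1+\eta_t)\bigl(e+C|O_t\setminus Y^0|\bigr)+\eta_t .
\]
Let $t\downarrow0$ and use the lower semicontinuity of $\overline J$.
\end{proof}

We now convert Lemma~\ref{L:stab} into an inequality that can be summed over the cells. For
$u\in H^1(Y)$ let $\Pi u\in H^1_0(Y^0)$ be the difference between $u|_{Y^0}$ and the harmonic
function with the same trace. The operator $\Pi:H^1(Y)\to\HH$ is linear and compact, and it vanishes
on constants.

\begin{lemma}\label{L:cell}
Let $\Lambda:\HH\to\R$ be Lipschitz with $\Lambda\le J$, and let $\eta>0$. There is $R<\infty$ such
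that
\[
\Lambda(\Pi u)\le E^0(u)+R\,E^1(u)+\eta\qquad\text{for all }u\in H^1(Y).
\]
\end{lemma}

\begin{proof}
Otherwise there are $u_n$ with $\int_{Y^1}u_n=0$ and
$\Lambda(\Pi u_n)>E^0(u_n)+nE^1(u_n)+\eta$. The left-hand side is at most
$C(1+\|\nabla u_n\|_{L^2(Y)})$. By (H1), the right-hand side is at least
$c\|\nabla u_n\|^2_{L^2(Y)}-C$. So $u_n$ is bounded in $H^1(Y)$, and $E^1(u_n)\to0$. Along a
subsequence, $u_n\wto u$ with $u=0$ on $Y^1$, and $\Pi u_n\to\Pi u=u$ in $\HH$.
Lemma~\ref{L:stab} gives $\Lambda(u)\ge\overline J(u)+\eta$. This is impossible, because $\Lambda$
is finite and, being continuous, satisfies $\Lambda\le\overline J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (a) follows from Lemma~\ref{L:apriori}. We prove the two versions of (b) and (c) together,
writing $\Xi:=J^{**}$ in the weak case and $\Xi:=\overline J$ in the strong case. For (b) we pass
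to a subsequence along which $\F_\e(\varphi_\e)$ is bounded and tends to its lower limit.

\step{1} Lower bound in the inclusions.

We have $\Xi=\sup_{j\ge0}\Lambda_j$ for Lipschitz functions $\Lambda_j\le J$ with $\Lambda_0=0$. In
the strong case take $\Lambda_j(v)=\inf_w\{J(w)+j\|v-w\|_\HH\}$ for $j\ge1$. In the weak case take
the $\Lambda_j$ affine; countably many suffice because $\HH$ is separable.

Fix $N$, and split $\Omega$ into measurable sets $A_0,\dots,A_N$ such that
$\Lambda_j(g^0)=\max_{i\le N}\Lambda_i(g^0)$ on $A_j$. In both cases
\begin{equation}\label{eq:Lam}
\sum_{j\le N}\int_{A_j}\Lambda_j(T_\e g^0_\e)\,dx\to\int_\Omega\max_{j\le N}\Lambda_j(g^0)\,dx .
\end{equation}
For $x\in\widehat\Omega_\e$ let
$u_\e(x):=\e^{\gamma-1}\varphi_\e(\e\lfloor x/\e\rfloor+\e\,\cdot\,)\in H^1(Y)$. Then
$\Pi u_\e(x)=T_\e g^0_\e(x)$. By a change of variables and Lemma~\ref{L:apriori},
\[
\int_{\widehat\Omega_\e}E^0(u_\e)\,dx=\int_{\Omega^0_\e}W^0(I+\e^\gamma\nabla\varphi_\e)\,dx,
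\qquad\int_{\widehat\Omega_\e}E^1(u_\e)\,dx\le C\e^{2\gamma}.
\]
Apply Lemma~\ref{L:cell} to $\Lambda_0,\dots,\Lambda_N$, with a common constant $R$. It shows that
the left-hand side of \eqref{eq:Lam} is at most
\[
\int_{\Omega^0_\e}W^0(I+\e^\gamma\nabla\varphi_\e)\,dx+CR\e^{2\gamma}+\eta|\Omega|
+J(0)\,|\Omega\setminus\widehat\Omega_\e| .
\]
Let $\e\downarrow0$, then $\eta\downarrow0$, then $N\to\infty$. Monotone convergence gives
\[
\liminf_{\e\downarrow0}\int_{\Omega^0_\e}W^0(I+\e^\gamma\nabla\varphi_\e)\,dx
\ge\int_\Omega\Xi(g^0)\,dx .
\]

\step{2} Lower bound in the matrix.

We argue as in \cite{CCN}. Along a subsequence, $\nabla g^1_\e$ converges weakly two-scale to
$\nabla g^1+\nabla_y\psi$ for some $\psi\in L^2(\Omega;H^1_\#)$, see \cite{Allaire}. Let
$\theta_\e$ be the indicator of $\{|\nabla g^1_\e|\le\e^{-\gamma/2}\}$. Then $\theta_\e\to1$ in
measure, so $\theta_\e\nabla g^1_\e$ has the same two-scale limit. By (H2),
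\[
\e^{-2\gamma}\int_{\Omega^1_\e}W^1(I+\e^\gamma\nabla g^1_\e)\,dx
\ge\int_{\Omega^1_\e}Q^1(\theta_\e\nabla g^1_\e)\,dx-Cr^1(\e^{\gamma/2}).
\]
Since $Q^1$ is a non-negative quadratic form, the lower limit of the right-hand side is at least
\[
\int_\Omega\int_{Y^1}Q^1(\nabla g^1+\nabla_y\psi)\,dy\,dx\ge\int_\Omega\Qh(\nabla g^1)\,dx .
\]
This proves (b).

\step{3} Recovery sequence for simple data.

Let $\mathcal D$ be the set of $v$ with compact support in $Y^0$ and $J(v)<\infty$. It contains
$0$. Call $g^0$ \emph{simple} if $g^0=\sum_i1_{A_i}v_i$ with finitely many disjoint open boxes
$A_i\subset\Omega$ and $v_i\in\mathcal D$. Let $g^0$ be simple, $g^1\in C^\infty_c(\Omega)$, and let
$\psi(x,y)$ be smooth, compactly supported in $x\in\Omega$, and periodic in $y$. We construct
$\varphi_\e\wtto(g^0,g^1)$ with $g^0_\e\stto g^0$ and
\begin{equation}\label{eq:simple}
\limsup_{\e\downarrow0}\F_\e(\varphi_\e)\le\int_\Omega J(g^0)\,dx
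+\int_\Omega\int_{Y^1}Q^1(\nabla g^1+\nabla_y\psi)\,dy\,dx .
\end{equation}

Choose a scalar $\zeta\in C^\infty_c(Y^0)$ that equals $1$ on an open set $B$ containing the
supports of all $v_i$. Put $z_\e(x):=g^1(x)+\e\psi(x,x/\e)$. On each cell $\e(\xi+Y)$,
$\xi\in Z_\e$, set
\[
\tilde z_\e(x):=z_\e(x)+\zeta(x/\e-\xi)\bigl(z_\e(\e\xi)-z_\e(x)\bigr),
\]
and set $\tilde z_\e:=z_\e$ elsewhere. The gradients of $\tilde z_\e$ are uniformly bounded, and
they vanish on the sets $\e(\xi+B)$. Let $v_\e(x):=v_i(x/\e-\xi)$ on each cell
$\e(\xi+Y)\subset A_i$, and $v_\e:=0$ elsewhere. Define
\[
\varphi_\e:=\tilde z_\e+\e^{1-\gamma}v_\e .
\]

Consider an inclusion that carries the profile $v\in\{0,v_1,v_2,\dots\}$. In the variable $y$, the
matrix $I+\e^\gamma\nabla\varphi_\e$ equals $I+\nabla v$ on $B$, and equals $I+O(\e^\gamma)$ on
$Y^0\setminus B$, where $\nabla v=0$. As $W^0$ is upper semicontinuous at $I$, the energy of this
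inclusion is at most $\e^d(J(v)+o(1))$, uniformly over the inclusions. On $\Omega^1_\e$ we have
$\varphi_\e=z_\e$. So (H2) and periodic averaging give \eqref{eq:simple}.

The function $g^1_\e$ is the harmonic replacement of $\tilde z_\e$ in $\Omega^0_\e$. Hence
$\tilde z_\e-g^1_\e\in H^1_0(\Omega^0_\e)$ has gradient bounded in $L^2$. By the Poincar\'e
inequality on each inclusion, its $L^2$-norm is $O(\e)$. Thus $g^1_\e\wto g^1$ in $H^1(\Omega)$.
Since $g^0_\e=v_\e+\e^{\gamma-1}(\tilde z_\e-g^1_\e)$, we also get $T_\e g^0_\e\to g^0$ in
$L^2(\Omega;H^1_0(Y^0))$.

\step{4} Approximation by simple data.

Suppose that $\int_\Omega\Xi(g^0)\,dx<\infty$. We claim that there are simple $g^0_j$ with
\begin{equation}\label{eq:dense}
\limsup_j\int_\Omega J(g^0_j)\,dx\le\int_\Omega\Xi(g^0)\,dx
\end{equation}
that converge to $g^0$ in $L^2(\Omega;\HH)$, strongly in the strong case and weakly in the weak case.

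Let $\mathcal E:=\{(v,a)\in\mathcal D\times\R:a\ge J(v)\}$. If $J(v)<\infty$, then
Lemma~\ref{L:shrink} and $W^0(I)<\infty$ give $S_tv\in\mathcal D$, $S_tv\to v$ and
$\limsup_{t\downarrow0}J(S_tv)\le J(v)$. So $\mathcal E$ is dense in the epigraph of $\overline J$,
and its convex hull $\operatorname{co}\mathcal E$ is dense in the epigraph of $J^{**}$.

The measurable map $x\mapsto(g^0(x),\Xi(g^0(x)))$ takes values in the epigraph of $\Xi$. By
separability it can be approximated in $L^2(\Omega;\HH)\times L^1(\Omega;\R)$ by maps with finitely
many values, which lie in $\mathcal E$ in the strong case and in $\operatorname{co}\mathcal E$ in
the weak case. Approximating the level sets, we may take these maps to be constant on finitely many
disjoint boxes and equal to $(0,J(0))$ elsewhere. This proves the claim in the strong case.

In the weak case, the value on each box is a finite convex combination $\sum_i\theta_i(v_i,a_i)$ of
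points of $\mathcal E$. Cut the box into thin parallel slabs, and assign the values $v_i$ to them
periodically with volume fractions $\theta_i$. The average of $J$ over the box is then at most
$\sum_i\theta_ia_i$. As the slabs become thinner, these functions converge weakly to
$\sum_i\theta_iv_i$. Since $J(v)\ge c\|v\|_\HH^2-C$, all the functions constructed lie in a bounded
subset of $L^2(\Omega;\HH)$, where the weak topology is metrisable. A diagonal sequence proves the
claim.

\step{5} Conclusion.

Let $(g^0,g^1)$ have finite limit energy. Choose $\psi\in L^2(\Omega;H^1_\#)$, depending linearly on
$\nabla g^1(x)$, that attains the minimum in $\Qh(\nabla g^1(x))$. Approximate $g^1$ and $\psi$ in
norm by smooth functions as in Step~3, and approximate $g^0$ as in Step~4.

Let $\|\cdot\|_*$ be the norm of $L^2(\Omega;\HH)$ in the strong case. In the weak case let it be a
weaker norm that induces the weak topology on bounded sets. By \eqref{eq:simple}, \eqref{eq:dense}
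and a diagonal argument, there are $\varphi_\e$ with
\[
\|T_\e g^0_\e-g^0\|_*+\|g^1_\e-g^1\|_{L^2(\Omega)}\to0,\qquad
\limsup_{\e\downarrow0}\F_\e(\varphi_\e)\le\int_\Omega\Xi(g^0)+\Qh(\nabla g^1)\,dx .
\]
By Lemma~\ref{L:apriori}, $(T_\e g^0_\e,g^1_\e)$ is bounded in $\mathbb X$, so it converges in the
required sense. Part (b) then gives the convergence of the energies.

If the limit energy is infinite, part (b) shows that any sequence with the required convergence
will do. One is obtained by applying the above to $W^0=\dist^2(\cdot,\SO(d))$, for which
$\F^{\rm s}$ is finite on all of $\mathbb X$.
\end{proof}

\subsection{Proofs of Propositions~\ref{P:min}, \ref{P:single} and \ref{P:example}:
minimisers and the single-scale model}

\begin{proof}[Proof of Proposition~\ref{P:min}]
The load term equals
\[
\int_\Omega\e^{-\gamma}\ell_\e\cdot g^1_\e\,dx
+\int_{\Omega^0_\e}\e^{1-2\gamma}\ell_\e\cdot g^0_\e\,dx .
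\]
If $\varphi_\e\wtto(g^0,g^1)$, each integral pairs a weakly convergent factor with a strongly
convergent one, after unfolding in the second. So the sum tends to $\mathcal L(g^0,g^1)$, and $I_\e$
$\Gamma$-converges to $\F^{\rm w}-\mathcal L$. By Lemma~\ref{L:apriori},
$I_\e\ge\F_\e-C\F_\e^{1/2}$ wherever $\F_\e$ is finite. Also $I_\e(0)\le|\Omega|W^0(I)$. Hence
almost minimisers have bounded energy and are compact by Theorem~\ref{T:main}(a).

It follows in the standard way that the infima converge and that limits of almost minimisers are
minimisers. Conversely, a recovery sequence for a minimiser is almost minimising. Finally,
$\F^{\rm w}\le\F^{\rm s}$, while \eqref{eq:dense} and the weak continuity of $\mathcal L$ give
$\inf(\F^{\rm s}-\mathcal L)\le\min(\F^{\rm w}-\mathcal L)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:single}]
By (H1), $J$ is bounded below by the convex lower semicontinuous function that equals
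$c\|\nabla v\|^2_{L^2}-C$ on $H^1_0(Y^0)$ and $+\infty$ elsewhere. Hence so are $\overline J$ and
$J^{**}$, and their sublevel sets are compact in $\HH$. Thus $\overline V$ and $V$ are lower
semicontinuous, and the infima defining them are attained. Both have the Legendre transform
$b\mapsto\sup_v\{b\cdot\int_{Y^0}v\,dy-J(v)\}$, and $V$ is convex. So $V=\overline V^{**}$.

Let $\gamma=1$. If $\varphi_\e\wtto(g^0,g^1)$, then $\varphi_\e\wto g^1+\int_{Y^0}g^0\,dy$ in
$L^2(\Omega)$. The lower bound therefore follows from Theorem~\ref{T:main}(a) and (b).

For the upper bound, let $G\in L^2(\Omega)$ with $\int_\Omega V(G)\,dx<\infty$. As in Step~4 above,
there are finitely valued $G_j\to G$ in $L^2(\Omega)$ with
$\limsup_j\int_\Omega V(G_j)\le\int_\Omega V(G)$. Choose finitely valued $g^0_j$ with
$\int_{Y^0}g^0_j\,dy=G_j$ and $J^{**}(g^0_j)=V(G_j)$. A subsequence converges weakly in
$L^2(\Omega;H^1_0(Y^0))$ to some $g^0$. Then $\int_{Y^0}g^0\,dy=G$ and, by convexity,
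$\int_\Omega J^{**}(g^0)\le\int_\Omega V(G)$. Apply this to $G=\varphi-g^1$ and use
Theorem~\ref{T:main}(c). The infimum over $g^1$ in \eqref{eq:single} is attained, by Fatou's lemma
and the classical bound \cite{OSY}
\begin{equation}\label{eq:coerc}
\int_\Omega\Qh(\nabla g)\,dx\ge c\|g\|^2_{H^1(\Omega)},\qquad g\in H^1_0(\Omega).
\end{equation}
Taking an optimal $g^1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:example}]
Let $\lambda\ge1$. The constants in Steps 1 and 2 do not depend on $\lambda$.

\step{1} We show that $\overline V(G)\le C(\lambda+|G|^2)$.

Fix a disc $B\Subset Y^0$, a function $v_*\in C^\infty_c(Y^0)$ such that $\id+v_*$ is constant on
$B$, and a scalar $\zeta\in C^\infty_c(B)$ with integral $1$. The function
$v:=v_*+\zeta\,(G-\int_{Y^0}v_*)$ has integral $G$. Outside $B$ it equals $v_*$. On $B$ the matrix
$I+\nabla v$ has rank at most one, so its determinant vanishes. Hence
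$J(v)\le C(\lambda+|G|^2)$.

\step{2} The potential $\overline V$ is not convex.

Suppose that it is. Since $\overline V(0)=0$, Step~1 gives
\[
\overline V(3e_1)\le\lambda^{-1/2}\,\overline V(3\lambda^{1/2}e_1)\le C\lambda^{1/2}.
\]
So there is $v\in H^1_0(Y^0)$ with $J(v)\le C\lambda^{1/2}$ whose first component satisfies
$\int_{Y^0}v_1\,dy\ge2$. Put $w:=\id+v$ and $A:=\{y\in Y^0:w_1(y)>1\}$. As $Y^0\Subset(0,1)^2$,
the function $(w_1-1)^+$ has zero trace. Therefore
\[
\int_A\det\nabla w\,dy=\int_{Y^0}\det\nabla\bigl((w_1-1)^+,w_2\bigr)\,dy=0 .
\]
Using $|s|\le\frac12+C\varrho(s)$, we obtain
\[
|A|=\int_A(1-\det\nabla w)\,dy\le\tfrac12|A|+C\lambda^{-1}J(v),
\]
so $|A|\le C\lambda^{-1/2}$. By Sobolev's inequality,
$\|w\|_{L^4(Y^0)}\le C(1+J(v))^{1/2}\le C\lambda^{1/4}$. Hence
\[
2\le\int_{Y^0}w_1\,dy\le1+|A|^{3/4}\|w\|_{L^4(Y^0)}\le1+C\lambda^{-1/8},
\]
which is false for large $\lambda$.

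\step{3} The limit functionals differ.

Since $V$ is convex and $\overline V$ is not, there is $G$ with $V(G)<\overline V(G)$. If $v$
attains $V(G)$, then $J^{**}(v)<\overline V(G)\le\overline J(v)$. So
$\F^{\rm w}(v,0)<\F^{\rm s}(v,0)$.

Let $b$ be a subgradient of the finite convex function $V$ at $G$. By \eqref{eq:coerc}, the
functional $\int_\Omega\Qh(\nabla g)-b\cdot g\,dx$ has a unique minimiser $g_*\in H^1_0(\Omega)$.
Put $\varphi:=g_*+G$. For $g\ne g_*$,
\begin{align*}
\int_\Omega\Qh(\nabla g)+\overline V(\varphi-g)\,dx
&\ge\int_\Omega\Qh(\nabla g)+V(G)+b\cdot(g_*-g)\,dx\\
&>\int_\Omega\Qh(\nabla g_*)+V(G)\,dx .
\end{align*}
For $g=g_*$ the first integral also exceeds the last, because $\overline V(G)>V(G)$. The first
integral attains its minimum over $g$, by \eqref{eq:coerc} and Fatou's lemma. The last one is at
least the value of \eqref{eq:single} at $\varphi$. So replacing $V$ by $\overline V$ strictly
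increases that value.
\end{proof}

\end{document}
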